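\documentclass[prd,preprint,11pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\gaga}{$\gamma\gamma$}
\newcommand{\gaP}{$\gamma\mathbb P$}
\newcommand{\PP}{$\mathbb P\mathbb P$}
\newcommand{\sT}{\sigma_{\rm ToF}}
\newcommand{\sV}{\sigma_{\rm vtx}}

\begin{document}

\title{Discovering elastic top quark pair production at high pile-up\\ with the tails of the luminous region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Top quark pair production with two tagged protons is reconsidered for low and high luminosity running of the LHC. Martins, Tasevsky and Gon\c calves found significances of 3.4, 2.1 and 2.3 for the photon--Pomeron (\gaP) channel at pile-up 5, 50 and 200. We keep their preselected yields, proton acceptance and 10~ps proton timing, and add a measurement of the primary vertex time with an assumed resolution of 10~ps. For a Gaussian luminous region we derive a closed-form lower bound on the Asimov significance of the timing likelihood, valid for any number of pile-up protons. The bound contains a large logarithm generated by the sparsely populated tails of the luminous region. Without any track veto, the three significances become 5.3, 6.4 and 7.4. At pile-up 200 the Pomeron--Pomeron channel rises from 1.2 to 3.1 and the sum of both channels from 3.0 to 11.1. A kinematic match on the photon side raises the \gaP\ value to 10.6 for a benchmark resolution. We also give a subtraction that needs no background normalization from simulation and cancels backgrounds with one genuine proton, which the earlier projection did not include. With these included, the \gaP\ significance at pile-up 200 is 5.1, or 6.5 with the kinematic match.
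\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A top quark pair can be produced in a $pp$ collision that leaves both protons intact. This elastic production proceeds through \gaga, photon--Pomeron (\gaP) or Pomeron--Pomeron (\PP) interactions. It probes the photon coupling of the top quark and the gluon content of the Pomeron at a scale far above that of HERA (see Ref.~\cite{Pitt} for a review). It has not been observed, and the CMS--TOTEM search for the exclusive mode set a limit of 0.59~pb~\cite{CMStt}. The main obstacle is inclusive $t\bar t$ production accompanied by forward protons from pile-up.

The best projections known to us for the double-tagged \gaP\ and \PP\ channels are those of Martins, Tasevsky and Gon\c calves~\cite{MTG}, which revise the more optimistic estimates of Ref.~\cite{GMRT}. They use a track veto and time-of-flight (ToF) detectors with 10~ps resolution. Their \gaP\ significance is 3.4 at an average pile-up $\langle\mu\rangle=5$, and only 2.3 with the full High Luminosity LHC (HL-LHC) data set. In the latter case the signal is about one per mille of the background, which must therefore be known very accurately. Related studies treat other signals: production with a single intact proton at low pile-up~\cite{Howarth,Cota}, and the \gaga\ mode with Standard Model or anomalous couplings~\cite{EoI,Baldenegro}.

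The ToF method~\cite{Albrow,Cox,Cerny} compares the difference of the proton arrival times with the vertex position. It is known that the time of the vertex gives a second constraint~\cite{SC,EoI}. The work closest to ours is that of Staszewski and Chwastowski~\cite{SC}, who combined the measurements in a $\chi^2$ and obtained the effect of a cut on it by simulation. A $\chi^2$ cut, however, treats all vertices alike. A vertex in the tails of the luminous region predicts arrival times at which pile-up protons are rare, so a match there is much stronger evidence than a match at the centre. Event weighting is a standard technique~\cite{Barlow}, and a ToF cut that varies with the vertex position appears in Ref.~\cite{YR}. Our goal is to compute the resulting gain analytically and apply it to elastic $t\bar t$ production. We find that it doubles the significance at the HL-LHC. High pile-up running then becomes the most sensitive scenario, contrary to the ordering found in Ref.~\cite{MTG}.

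We have performed no new simulation. All our numbers follow from published yields and the formulas below. Section~\ref{sec:form} derives the bound on the significance. Section~\ref{sec:exp} fixes its inputs and introduces the kinematic match and the background subtraction. Section~\ref{sec:results} gives the significances and their dependence on the time resolutions, and Section~\ref{sec:sum} concludes.

\section{Formalism}\label{sec:form}

We use the usual model of a bunch crossing~\cite{SC,Cerny}, with $c=1$. The position $z$ and time $t$ of each interaction are independent Gaussian variables of zero mean and width $\tau$. After the nominal flight time is subtracted, a proton emitted towards $\pm z$ arrives at
\begin{equation}
t_\pm=t\mp z+\delta_\pm ,
\end{equation}
where the $\delta_\pm$ are independent Gaussian errors of width $\sT$. The central detector measures the position $z_0$ of the primary vertex with negligible error. Its measured time $t_0$ has a Gaussian error of width $\sV$. Each arm also receives a Poisson number of pile-up protons with mean $\lambda$, independently of the other arm and of the hard interaction. We call any pair of protons, one from each arm, a \emph{candidate}.

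Let $\omega$ be the timing record of an event, consisting of $z_0$, $t_0$ and all arrival times. Let $b(\omega)$ be the density of the $N$ expected inclusive events. We take one elastic channel as the signal, with yield $S$, and the other as a background, with yield $S'$. Both have the same normalized density $p(\omega)$. With $n=b+S'p$, the Asimov significance~\cite{Cowan} of the likelihood ratio test is
\begin{equation}
Z^2=2\int d\omega\left[(n+Sp)\ln\Big(1+\frac{Sp}{n}\Big)-Sp\right]
=2\int_0^S d\nu\int d\omega\; p\,\varphi_\nu(b/p),
\label{asimov}
\end{equation}
where $\varphi_\nu(x)=\ln[1+\nu/(S'+x)]$. The second form follows by differentiating the first with respect to $S$. The function $\varphi_\nu$ is decreasing and convex.

At the HL-LHC an event has about 13 candidates, and they share protons. We first show that treating them as independent entries cannot overestimate Eq.~(\ref{asimov}). Let $T$ be any variable assigned to a candidate. Let $p_*(T)$ be its normalized density for the true pair in a signal event, and $b_*(T)$ the expected density of all candidates in inclusive events. Then
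\begin{equation}
Z^2\ \ge\ 2\int_0^S d\nu\int dT\;p_*(T)\,\varphi_\nu\big(b_*(T)/p_*(T)\big).
\label{cand}
\end{equation}
To see this, write $p(\omega)=\sum_j p(\omega,j)$, where $j$ labels the candidate that is the true pair. The inner integral in Eq.~(\ref{asimov}) is the average of $\varphi_\nu(b(\omega)/p(\omega))$ with the density $p(\omega,j)$. Since $p(\omega)\ge p(\omega,j)$, it is at least the average of $\varphi_\nu(R)$ with $R=b(\omega)/p(\omega,j)$. At fixed $T$ the mean of $R$ is at most
\begin{equation}
\frac{1}{p_*(T)}\int d\omega\; b(\omega)\sum_j\delta\big(T-T(\omega,j)\big)=\frac{b_*(T)}{p_*(T)} .
\end{equation}
Jensen's inequality at fixed $T$ and the monotonicity of $\varphi_\nu$ now give Eq.~(\ref{cand}).

We next construct $T$. Let $X_z$ and $X_t$ be the proton estimates of the vertex, $(t_--t_+)/2$ and $(t_-+t_+)/2$, each divided by $(\tau^2+\sT^2/2)^{1/2}$. Let $Y_z=z_0/\tau$ and $Y_t=t_0/(\tau^2+\sV^2)^{1/2}$. For a pile-up candidate these are four independent standard normal variables. For a true pair, the only change is that $X_k$ and $Y_k$ have a correlation coefficient $r_k>0$, where
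\begin{equation}
r_z^2=\frac{\tau^2}{\tau^2+\sT^2/2},\qquad
r_t^2=\frac{r_z^2\,\tau^2}{\tau^2+\sV^2},\qquad r\equiv r_t\le r_z .
\end{equation}
Using the standard diagonalization of a Gaussian likelihood ratio (see, e.g., Ref.~\cite{Pinsker}), define
\begin{equation}
P_k=\frac{X_k+Y_k}{\sqrt{2(1+r_k)}},\quad Q_k=\frac{X_k-Y_k}{\sqrt{2(1-r_k)}},\quad
\alpha=\frac{P_z^2+P_t^2}{2},\quad \beta=\frac{Q_z^2+Q_t^2}{2},
\end{equation}
and set $T=e^{\beta-\alpha}$. For resolutions much smaller than $\tau$, the quantity $2\beta$ reduces to the $\chi^2$ of Ref.~\cite{SC}. The variable $\alpha\simeq(z_0^2+t_0^2)/2\tau^2$ measures how far a matched vertex lies from the centre of the luminous region.

For a true pair, the $P_k$ and $Q_k$ are independent standard normal variables. Hence $(\alpha,\beta)$ has density $e^{-\alpha-\beta}$. Inclusive events contain $N\lambda^2$ candidates on average. For these we use
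\[
X_k^2+Y_k^2=(1+r_k)P_k^2+(1-r_k)Q_k^2\ge(1+r)P_k^2,\qquad
dX_k\,dY_k=\sqrt{1-r_k^2}\;dP_k\,dQ_k .
\]
Their density in $(\alpha,\beta)$ is therefore at most
\begin{equation}
B_0\,e^{-(1+r)\alpha},\qquad B_0=N\lambda^2\sqrt{(1-r_z^2)(1-r_t^2)} .
\label{bab}
\end{equation}
Integrating both densities over $\alpha>\max(0,-\ln T)$ at fixed $T$ gives
\begin{equation}
p_*(T)=\tfrac12\min(1,T^{-2}),\qquad
\frac{b_*(T)}{p_*(T)}\le\frac{2B_0}{1+r}\max(T^r,T).
\end{equation}
The concave function $T^r$ lies below its tangent at any point $T_0$. For $T_0<1$ this implies $\max(T^r,T)\le T_0^{r-1}[T+(1-r)T_0]$. We take $T_0=10^{-3}$ and obtain $S'+b_*/p_*\le n_1+BT$, with
\begin{equation}
B=\frac{2\,T_0^{\,r-1}}{1+r}\,B_0,\qquad n_1=S'+(1-r)T_0B,\qquad n_2\equiv n_1+S .
\label{Bdef}
\end{equation}
Thus $\varphi_\nu\ge\ln[1+(n_1+\nu)/BT]-\ln[1+n_1/BT]$ in Eq.~(\ref{cand}). The two integrals that remain are
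\begin{align}
h(a)&=\int dT\,p_*(T)\ln\Big(1+\frac aT\Big)
=\frac{(1+a)^2}{2a}\ln(1+a)-\frac a2\ln a-\frac12,\\
H(a)&=\int_0^a h(a')\,da'
=\frac{(1+a)(3+a)}{4}\ln(1+a)-\frac{a^2}{4}\ln a-\frac12{\rm Li}_2(-a)-\frac{5a}{4}.
\end{align}
We arrive at our main formula,
\begin{equation}
\boxed{\;Z^2\ \ge\ 2B\left[H\Big(\frac{n_2}{B}\Big)-H\Big(\frac{n_1}{B}\Big)\right]-2S\,h\Big(\frac{n_1}{B}\Big).\;}
\label{main}
\end{equation}
Within the model it holds for all yields, resolutions and values of $\lambda$.

For small $a$ one has $H(a)=\frac{a^2}{4}[\ln(1/a)+2]+O(a^3)$. When $n_2\ll B$, the right-hand side of Eq.~(\ref{main}) therefore becomes
\begin{equation}
\frac{S^2}{2B}\left[\ln\frac{B}{n_2}+2+q-q(q+2)\ln\Big(1+\frac1q\Big)\right],\qquad q=\frac{n_1}{S}.
\label{log}
\end{equation}
The logarithm has a simple origin. The signal density falls as $e^{-\alpha}$. The background needs a vertex and also two pile-up protons at the matching times, so it falls as $e^{-2\alpha}$. The squared signal divided by the background is then independent of $\alpha$. Every unit of $\alpha$ contributes equally to $Z^2$, until the background drops below the signal at $\alpha\simeq\ln(B/n_2)$.

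For comparison, a single window $\beta<\beta_0$ keeps $S(1-e^{-\beta_0})$ true pairs. By Eq.~(\ref{bab}) it keeps about $B_0\beta_0/2$ pile-up candidates. For a weak signal the best choice is $\beta_0=1.26$, and Eq.~(\ref{cand}) applied to this one bin gives only
\begin{equation}
Z^2_{\rm window}\simeq0.81\,S^2/B_0 .
\label{window}
\end{equation}

\section{Experimental procedure}\label{sec:exp}

We consider semi-leptonic decays at $\sqrt s=13$~TeV in the three luminosity scenarios of Ref.~\cite{MTG}, with its preselection:
\begin{itemize}
\item an isolated electron or muon and four or more jets, two of them $b$-tagged, with $E_T>25$~GeV and $|\eta|<2.5$ (4.0 at the HL-LHC);
\item a proton in each arm with fractional momentum loss $0.015<\xi_\pm<0.15$.
\end{itemize}
Additional protons are allowed. We apply no track veto and no cut on the proton transverse momentum. As in Ref.~\cite{MTG}, the proton detectors are fully efficient, resolve all protons, and have $\sT=10$~ps.

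The one added detector requirement is the vertex time, for which we assume $\sV=10$~ps. The CMS MIP Timing Detector is designed for 30--40~ps per track~\cite{MTD}. With independent errors, 10~ps corresponds to 16 tracks at 40~ps, or 36 tracks at 60~ps. All three scenarios thus refer to running with the upgraded central detector.

The inputs are listed in Table~\ref{tab:in} and come from the cut flow in Table~II of Ref.~\cite{MTG}. For the elastic channels we use the cross sections after the $\xi$ cut. The \gaga\ cross section is below 1\% of the \gaP\ one~\cite{GMRT} and is neglected. For the inclusive process we use the row before the mass cuts, so we take no credit for those cuts. We obtain $\lambda$ by equating $(1-e^{-\lambda})^2$ to the fake double-tag fractions in that table, which are $147.7/28577.3$, $10215.6/29406.0$ and $54202.7/57242.3$.

\begin{table}[t]
\begin{tabular}{|l|c|c|c|}\hline
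$(\langle\mu\rangle,\ {\cal L}\,[{\rm fb}^{-1}])$ & (5, 10) & (50, 300) & (200, 4000)\\ \hline
\gaP\ events & 25 & 750 & 14800\\
\PP\ events & 7 & 240 & 6400\\
Inclusive events $N$ & $3.395\times10^5$ & $1.055\times10^7$ & $3.045\times10^8$\\
Pile-up protons per arm $\lambda$ & 0.0746 & 0.890 & 3.615\\
$B=3.930\times10^{-3}N\lambda^2$ & 7.43 & $3.28\times10^4$ & $1.564\times10^7$\\ \hline
\end{tabular}
\caption{Inputs derived from Ref.~\cite{MTG}. The last row is Eq.~(\ref{Bdef}) for $\tau=150$~ps and $\sT=\sV=10$~ps.}
\label{tab:in}
\end{table}

We take $\tau=150$~ps (45~mm), which reproduces the ToF suppression of Ref.~\cite{MTG}. To check this, we read their window as two standard deviations in the vertex position, i.e.\ $\pm4.2$~mm as in Ref.~\cite{Cox}. A pile-up candidate has a position residual of variance $2\tau^2+\sT^2/2$, so it passes with probability $f=0.0531$. The residuals of two candidates have correlation $3/4$ if they share a proton and $1/2$ otherwise. To second order in $f$, inclusion--exclusion then gives the probability that an inclusive event passes:
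\begin{equation}
\lambda^2f-f^2\big(4\lambda^3/\sqrt7+\lambda^4/\sqrt3\big).
\end{equation}
Multiplying by 28577.3 and 29406.0~fb gives 8.4~fb at $\langle\mu\rangle=5$ and 1119~fb at $\langle\mu\rangle=50$. The published values are 8.4 and 1094.9~fb.

As a second step one may add a kinematic match. Neglecting the proton mass and transverse momentum, energy--momentum conservation gives $\xi_\pm\sqrt s=\sum(E\pm p_z)$, summed over all produced particles. Suppose that the photon of a \gaP\ event moves towards $+z$. The Pomeron remnant then moves towards $-z$ and carries negligible $E+p_z$. At leading order,
\begin{equation}
\xi_+=x_+,\qquad \xi_-\ge x_-,\qquad x_\pm\equiv m_{t\bar t}\,e^{\pm y_{t\bar t}}/\sqrt s .
\end{equation}
Such one-arm matching is used in proton-tagged dilepton measurements~\cite{CMSll,ATLASll}. The equality is lost in the missing mass $\sqrt{\xi_+\xi_-s}$ used in Ref.~\cite{MTG}. We reconstruct $x_\pm$ with both top masses constrained to $m_t=174$~GeV, set $d_\pm=\ln(\xi_\pm/x_\pm)$, and keep candidates with
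\begin{equation}
|\min(d_+,d_-)|<\Delta .
\label{match}
\end{equation}

The rejection of this cut can be bounded without knowing the inclusive $t\bar t$ spectrum. Let $\ell_\pm=\ln(0.15/x_\pm)$. Since $m_{t\bar t}\ge2m_t$,
\[
\ell_++\ell_-\le2\ln\frac{0.15\sqrt s}{2m_t}=3.447 .
\]
If both $\ell_\pm\ge\Delta$, the accepted area in the $(\ln\xi_+,\ln\xi_-)$ plane is at most
\[
(\ell_++\Delta)(\ell_-+\Delta)-(\ell_+-\Delta)(\ell_--\Delta)=2\Delta(\ell_++\ell_-).
\]
Otherwise the accepted region lies in a strip of area $2\Delta\ln10<2\Delta\times3.447$. For a pile-up spectrum $d\xi/\xi$, the fraction of pile-up candidates kept is thus at most
\begin{equation}
\kappa=\frac{2\Delta\times3.447}{(\ln10)^2}=1.30\,\Delta .
\end{equation}
If the normalized spectrum exceeds this shape by at most a factor $K$, the bound is $K^2\kappa$.

Our benchmark is $\Delta=0.2$, so that $\kappa=0.26$, with a signal efficiency $\epsilon=0.8$. This efficiency is an assumption, corresponding to a Gaussian resolution of 0.156 in $\ln x_\pm$. For orientation, the core resolution in $m_{t\bar t}$ alone is 7.5\% in Ref.~\cite{CMStt}. We take no credit for rejecting \PP\ events and treat all of them as indistinguishable from accepted \gaP\ events. The kinematics are independent of the arrival times, so Eq.~(\ref{main}) applies with $S\to\epsilon S$ and $B\to\kappa B$.

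The third step addresses two idealizations that Eq.~(\ref{main}) shares with Ref.~\cite{MTG}. It takes the background as known, and it omits events with one genuine and one pile-up proton. These arise from single diffraction and photoproduction of $t\bar t$, estimated at 5 and 1.45~pb~\cite{Howarth,Pitt}. Both idealizations can be removed by event mixing.

Give each candidate a weight $w$ that depends on its protons and on the central event. Let $W(\Pi_+,\Pi_-)$ be the sum of $w$ over the candidates formed from the proton lists $\Pi_\pm$. Take lists $\Pi'_\pm$ and $\Pi''_\pm$ from two other, randomly triggered crossings recorded under the same conditions, and define
\begin{equation}
D=W(\Pi_+,\Pi_-)-W(\Pi_+,\Pi'_-)-W(\Pi'_+,\Pi_-)-W(\Pi'_+,\Pi'_-)+2W(\Pi'_+,\Pi''_-).
\label{D}
\end{equation}
This is the cumulant combination familiar from three-particle correlations~\cite{Pruneau}, applied here to the vertex and the two arms.

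The mean of $D$ equals the mean weight of the true pair, and vanishes if there is no true pair. Indeed, fix the hard interaction. Let $W_{\rm s}$ and $W_{\rm d}$ be the mean sums over pairs of pile-up protons from the same and from different crossings. Such pairs contribute $W_{\rm s}-2W_{\rm d}-W_{\rm s}+2W_{\rm d}=0$. A genuine proton paired with pile-up contributes equally to the first term and to either the second or the third, so it also cancels. Only the true pair remains. The argument uses only that pile-up is independent of the selected hard interaction and has the same distribution in all three crossings. It holds for any bunch profile, and also when a single pile-up collision emits two protons.

We choose a weight that does not rely on the far tails. Let $u_\pm=t_0\mp z_0$ be the predicted arrival times. For a true pair the residuals $t_\pm-u_\pm$ have a covariance matrix $C$ with diagonal entries $\sT^2+\sV^2$ and off-diagonal entries $\sV^2$. With $\chi^2$ the corresponding quadratic form, take
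\begin{equation}
w=2e^{-\chi^2/2}g(u_+)g(u_-),\qquad g(u)=\frac{\exp[\min(u^2/4\tau^2,\,2)]}{1.932}.
\label{weight}
\end{equation}
The function $g$ is constant beyond two standard deviations of $u$. In the rest of this Section we work to leading order in the ratio of the resolutions to $\tau$. The $u_\pm$ are then independent, with density $\rho(u)=e^{-u^2/4\tau^2}/(2\sqrt\pi\,\tau)$. Averages with this density give $\langle g\rangle=1$ and
\begin{equation}
G_0=\langle g\,e^{-u^2/4\tau^2}\rangle=0.507,\quad
G_1=\langle g^2e^{-u^2/4\tau^2}\rangle=0.476,\quad
G_2=\langle g^2\rangle=1.676 .
\end{equation}
A true pair has $\langle e^{-\chi^2/2}\rangle=1/2$, and hence $\langle w\rangle=1$. The sum of $D$ over all preselected events is therefore an unbiased estimate of the number $N_2=S+S'$ of events with two genuine protons.

To find its variance, we average the mixed terms over many crossings and return to the model of Section~\ref{sec:form}. Then $D=\iint w\,d\tilde n_+d\tilde n_-$, where $d\tilde n_\pm$ is the observed proton count minus its pile-up mean $\lambda\rho\,dt$. Each $d\tilde n_\pm$ consists of a Poisson fluctuation with variance $\lambda\rho\,dt$, plus a unit count if the arm has a genuine proton. The cross terms in $\langle D^2\rangle$ vanish because the two fluctuations are independent and have zero mean. This leaves three Gaussian integrals, with zero, one and two genuine protons:
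\begin{align}
v_0&=\lambda^2\Big\langle\iint w^2\rho\rho\Big\rangle=\lambda^2\,\frac{\sqrt{\det C}}{\tau^2}\,G_1^2,\nonumber\\
v_1&=\lambda\Big\langle\int w^2\rho\Big\rangle=\frac{2\lambda\sigma_c}{\sqrt3\,\tau}\,G_1G_2,\qquad
v_2=\langle w^2\rangle=\frac43\,G_2^2 ,
\end{align}
where $\sigma_c^2=\det C/(\sT^2+\sV^2)$. Here the factor $e^{-\chi^2}$ gives $\pi\sqrt{\det C}$ when integrated over both residuals. It gives $\sigma_c\sqrt{\pi/3}$ when integrated over one and averaged over the other, and $1/3$ when averaged over both. If $N_1$ events have one genuine proton, Poisson statistics for the event counts gives
\begin{equation}
V\equiv{\rm Var}\sum D=(N+N_1+N_2)\,v_0+(N_1+2N_2)\,v_1+N_2\,v_2 .
\label{var}
\end{equation}
With the cut~(\ref{match}), the first term is multiplied by at most $\kappa$ and the other two cannot increase.

\section{Results}\label{sec:results}

Table~\ref{tab:res} compares Eq.~(\ref{main}) with Ref.~\cite{MTG}, for the same backgrounds and the same definition of significance. With timing alone, the \gaP\ channel exceeds five standard deviations in all three scenarios. For example, at the HL-LHC we have $n_1=6452$, $n_2=21252$ and $S^2/2B=7.00$. The bracket in Eq.~(\ref{log}) is $6.60+2-0.83=7.77$, so $Z^2\ge54.4$.

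\begin{table}[t]
\begin{tabular}{|l|l|c|c|c|}\hline
Signal & Method & (5, 10) & (50, 300) & (200, 4000)\\ \hline
\gaP & Ref.~\cite{MTG} & 3.4 & 2.1 & 2.3\\
 & Eq.~(\ref{main}), timing only & \textbf{5.3} & \textbf{6.4} & \textbf{7.4}\\
 & Eq.~(\ref{main}), with kinematic match & 5.1 & 8.6 & 10.6\\ \hline
\PP & Ref.~\cite{MTG} & 1.2 & 1.1 & 1.2\\
 & Eq.~(\ref{main}), timing only & 1.1 & 1.9 & 3.1\\ \hline
\gaP\ + \PP & Ref.~\cite{MTG} & 4.7 & 2.7 & 3.0\\
 & Eq.~(\ref{main}), timing only & 8.8 & 9.1 & 11.1\\ \hline
\end{tabular}
\caption{Asimov significances in the three $(\langle\mu\rangle,{\cal L})$ scenarios. Our entries are lower bounds, rounded to one decimal. For the sum of both channels, $S'=0$.}
\label{tab:res}
\end{table}

The extra time measurement does not by itself explain the gain. With the same detectors, the single window of Eq.~(\ref{window}) gives 3.8 at $\langle\mu\rangle=50$ and 3.4 at $\langle\mu\rangle=200$. The likelihood raises these to 6.4 and 7.4, which at the HL-LHC is equivalent to 4.7 times more data. The kinematic match helps further wherever pile-up dominates. At $\langle\mu\rangle=5$ it does not, because it loses signal and we have not credited it with any \PP\ rejection.

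The \PP\ channel reaches the level of evidence at the HL-LHC, for the gap survival factor of 0.03 used in Ref.~\cite{MTG}. At $\langle\mu\rangle=5$ its main background is \gaP\ production, which timing cannot reject, and we obtain no improvement.

Table~\ref{tab:scan} shows the dependence on the time resolutions at the HL-LHC. The \gaP\ significance stays above five if $\sV$ is doubled. For $\sT=20$~ps, the sum of the two channels still reaches 6.9 with timing alone. Even 30~ps proton timing gives higher significances than Ref.~\cite{MTG} obtained with 10~ps.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|}\hline
$(\sT,\sV)$ [ps] & $B/10^7$ & \gaP & \gaP, with match & \gaP\ + \PP\\ \hline
(5, 10) & 0.674 & 10.6 & 15.1 & 16.1\\
(10, 10) & 1.564 & 7.4 & 10.6 & 11.1\\
(10, 20) & 2.83 & 5.7 & 8.2 & 8.5\\
(20, 10) & 4.51 & 4.6 & 6.7 & 6.9\\
(30, 10) & 9.43 & 3.3 & 4.9 & 4.9\\ \hline
\end{tabular}
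\caption{Significances from Eq.~(\ref{main}) at $(\langle\mu\rangle,{\cal L})=(200,4000)$ for several time resolutions.}
\label{tab:scan}
\end{table}

The HL-LHC values above use the Gaussian profile out to about four standard deviations, and they omit backgrounds with one genuine proton. We therefore repeat that projection with the subtracted statistic of Eqs.~(\ref{D}) and (\ref{weight}). We place the whole single-proton cross section of 6.45~pb inside the $\xi$ acceptance and give it the central efficiency of the inclusive process. The inclusive cross section in Ref.~\cite{MTG} is 390~pb, so $N_1=(6.45/390)N=5.04\times10^6$. The coefficients are $v_0=0.02279$, $v_1=0.272$ and $v_2=3.75$, and Eq.~(\ref{var}) gives
\begin{equation}
V=(7.05+1.38+0.08)\times10^6=8.51\times10^6 .
\end{equation}
With the kinematic match, $V\le3.29\times10^6$. No weight exceeds 30, which is tiny compared with $\sqrt V$. We therefore quote the Gaussian significances $S/\sqrt V$ and $\epsilon S/\sqrt V$.

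The results are in Table~\ref{tab:sub}. Its second row raises the inclusive cross section to the higher-order value of 832~pb~\cite{CMStt}, with no corresponding increase of the signal. Its third row also doubles the single-proton rate, since Ref.~\cite{Cota} finds a larger single-diffractive cross section, although mostly at $\xi>0.1$. Even then, elastic production is seen at five standard deviations with timing alone. The relative size of the single-proton term grows as $1/\lambda$ at lower pile-up. The first two columns of Table~\ref{tab:res} are therefore optimistic, both for Ref.~\cite{MTG} and for us.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|}\hline
Inclusive [pb] & One genuine proton [pb] & \gaP & \gaP, with match & \gaP\ + \PP\\ \hline
390 & 6.45 & 5.1 & 6.5 & 7.3\\
832 & 6.45 & 3.7 & 5.1 & 5.2\\
832 & 12.9 & 3.5 & 4.6 & 5.0\\ \hline
\end{tabular}
\caption{Significances of the subtracted statistic at $(\langle\mu\rangle,{\cal L})=(200,4000)$ for $\sT=\sV=10$~ps. The two background cross sections enter only its variance.}
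\label{tab:sub}
\end{table}

The subtraction also eases the accuracy problem raised in Ref.~\cite{MTG}, where a per mille error on the background is as large as the signal. Suppose that the proton rate in the mixed crossings is wrong by a relative amount of at most $\zeta$ at every arrival time. For independent arms, the pile-up part of each $d\tilde n_\pm$ then has a mean of size at most $\zeta\lambda\rho\,dt$. The bias of $\sum D$ is at most
\begin{equation}
(N+N_1+N_2)\,\frac{\lambda^2\sqrt{\det C}}{\tau^2}\,G_0^2\,\zeta^2+(N_1+2N_2)\,\frac{\lambda\sigma_c}{\tau}\,G_0\,\zeta
\simeq8\times10^6\,\zeta^2+7.6\times10^5\,\zeta .
\end{equation}
The large inclusive background enters only at second order. For $\zeta=10^{-3}$ the bias is below 0.3 standard deviations.

Finally, all \gaP\ significances so far take the \PP\ yield as known, as in Ref.~\cite{MTG}, although it is proportional to an uncertain survival factor. The kinematic match removes this dependence. Let $\epsilon'$ be the fraction of \PP\ events that satisfy Eq.~(\ref{match}). Let $D_{\rm in}$ and $D_{\rm out}$ be the parts of $\sum D$ from candidates that pass and fail this cut. The combination $(1-\epsilon')D_{\rm in}-\epsilon'D_{\rm out}$ has mean $(\epsilon-\epsilon')S$, whatever the \PP\ yield. The two parts are uncorrelated, because their weights have disjoint supports, so their variances add up to $V$. For the first row of Table~\ref{tab:sub} and $\epsilon'\le1/2$, the significance is therefore at least
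\begin{equation}
\frac{14.8\,(0.8-\epsilon')}{\sqrt{3.29\,(1-\epsilon')^2+5.22\,\epsilon'^2}} .
\end{equation}
This exceeds five for $\epsilon'\le0.3$. The actual value of $\epsilon'$ has to come from simulation.

\section{Summary}\label{sec:sum}

We have derived a closed-form lower bound on the significance of a double-tagged signal when the times of both protons and of the central vertex are measured. It is valid at any pile-up, and it shows that the tails of the luminous region enhance the squared significance by a logarithm of the background-to-signal ratio. With the yields of Ref.~\cite{MTG} and 10~ps resolutions, the HL-LHC significance rises from 2.3 to 7.4 for \gaP\ production, from 1.2 to 3.1 for \PP\ production, and from 3.0 to 11.1 for their sum. When backgrounds with one genuine proton are added and all pile-up backgrounds are subtracted using data, the \gaP\ channel remains at 5.1 and the sum at 7.3.

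These are analytic projections. They inherit the fast-simulation yields and ideal proton efficiency of Ref.~\cite{MTG}, and they assume that the preselection is independent of the pile-up protons. The results with the kinematic match also rest on an assumed efficiency and pile-up spectrum. We make no claim for the \gaga\ channel. Under these conditions, the diffractive photoproduction of top quark pairs can be discovered in standard HL-LHC running. The derivation of Eq.~(\ref{main}) uses no property of the top quark, so it applies to other double-tagged processes as well.

\end{document}
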